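# Uniform ergodicity of Lotka–Volterra branching systems with arbitrary noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Li and Wang proved uniform ergodicity in total variation for a two-species continuous-state branching system with immigration, competition and one-way interaction. They require each species to have a diffusion part or stable-like small jumps of index larger than 1. We replace their hypothesis by a necessary and sufficient one. We also prove uniform ergodicity for any number of species with two-way interactions, assuming a growth condition on the drift and only that each species has nonzero noise. For food chains, noise in one end species is enough. The main tool is a lower bound on transition probabilities, obtained by varying jump times in the multiparameter Lamperti representation.

## 1. Introduction

Let $E=[0,\infty)^d$ and $E^\circ=(0,\infty)^d$. We study the $E$-valued process

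$$
X^i_t=x_i+\int_0^tF_i(X_s)\,ds+\int_0^t\sqrt{2\sigma_iX^i_s}\,dB^i_s+\int_0^t\!\int_0^\infty\!\int_0^{X^i_{s-}}z\,\tilde N_i(ds,dz,dv),\tag{1}
$$

$$
F_i(x)=\gamma_i+a_ix_i-b_ix_i^{\alpha_i}+x_i\sum_{j}k_{ij}x_j .
$$

Here $\gamma_i,b_i,\alpha_i>0$, $\sigma_i\ge0$, $a_i,k_{ij}\in\mathbb R$ and $k_{ii}=0$. The Brownian motions $B^i$ and the Poisson measures $N_i$ are independent. The intensity of $N_i$ is $ds\,n_i(dz)\,dv$, with $\int (z\wedge z^2)\,n_i(dz)<\infty$.

The process, with semigroup $P_t$, is *uniformly ergodic* if there are a probability $\pi$ and constants $C,\lambda>0$ such that

$$\sup_{x\in E}\|P_t(x,\cdot)-\pi\|_{\rm Var}\le Ce^{-\lambda t},\qquad t\ge0 .$$

Call species $i$ *noisy* if $\sigma_i>0$ or $n_i\neq0$, and let $S$ be the set of noisy species. The *interaction graph* has an arrow $j\to i$ when $k_{ij}\ne0$.

### 1.1 Known results

Chen, Li and Wang [4, Theorem 1.2] consider $d=2$ and $k_{12}=0$. They prove uniform ergodicity when $\alpha_1,\alpha_2>1$ and, for both $i=1$ and $i=2$,

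$$\sigma_i>0\quad\text{or}\quad\int_0^rz^2\,n_i(dz)\ge c\,r^{2-\theta_i}\ \ (0<r\le1)\ \text{ for some }c>0,\ \theta_i\in(1,2).\tag{2}$$

They defer more complex interactions to separate work.

For two species with two-way interaction, Ji, Xiong, Xu and Yang [9] prove existence of invariant laws, allowing nonlinear rates and stable jumps. They obtain uniqueness, and weak convergence of time averages, for square-root diffusions with $\gamma_i\ge\sigma_i>0$. Friesen and Jin [6] prove exponential ergodicity in total variation for multidimensional systems with affine drift and stable noise.

In dimension one, Li, Li, Wang and Zhou [13] treat general competition and immigration. They assume Grey's condition or an overlap condition on translates of the Lévy measures. Li, Zheng and Zhou [14] treat nonlinear branching rates, assuming a diffusion part or stable-like small jumps. None of these results gives ergodicity of (1) with $\sigma_i=0$ and $n_i=\delta_1$, even for $d=1$.

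### 1.2 New results

The first theorem completely classifies the model of [4].

**Theorem A.** *Let $d=2$ and $k_{12}=0$. The process is uniformly ergodic if and only if all of the following hold:*

1. *$\alpha_1>1$ and $\alpha_2>1$;*
2. *species 1 is noisy;*
3. *species 2 is noisy or $k_{21}\neq0$.*

With two-way interactions, mutualism must be limited to prevent explosion. We say that **(D)** holds if $\alpha_i>1$ for all $i$ and one of the following is true.

**(D1)** There are $v_i,w_i>0$ such that, for every $i$,
$$\limsup_{r\to\infty}\frac{\sum_jk_{ij}^+v_jr^{w_j}}{b_i(v_ir^{w_i})^{\alpha_i-1}}<1.$$

**(D2)** There are $\omega_i>0$ such that $\sum_{i,j}\omega_ik_{ij}x_ix_j\le0$ on $E$.

Condition (D1) holds if $\prod(\alpha_i-1)>1$ along every directed cycle of arrows with positive coefficients. To see this, take $\beta<1$ close to 1. Let $w_j$ be the minimum of $\prod_{s=1}^l\beta(\alpha_{j_s}-1)$ over paths $j\to j_1\to\dots\to j_l$ of such arrows, with $l\geq 0$. Then $0<w_j<(\alpha_i-1)w_i$ whenever $k_{ij}>0$.

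In particular, for all $\alpha_i>1$, (D) covers competitive systems, predator–prey pairs and food webs without predation cycles, at any interaction strength.

**Theorem B.** *Let $d\ge1$ and assume (D). If every species is noisy, the process is uniformly ergodic.*

For systems with noiseless species we use two more conditions.

**(R)** Every species can be reached from $S$ in the interaction graph. Equivalently, whenever $S\subset I\subsetneq\{1,\dots,d\}$, there are $i\in I$ and $j\notin I$ with $k_{ji}\ne0$.

**(H)** Condition (R) holds, and for each $I$ the pair $i,j$ can be chosen so that
$$k_{ji}\notin\{k_{li},\,-k_{li},\,(1-\alpha_l)k_{li}\}\qquad\text{for all }l\notin I\cup\{j\}.$$

Thus (R) and (H) are equivalent for matrices $(k_{ij})$ outside finitely many hyperplanes.

**Theorem C.** *Assume (D).*

1. *Condition (R) is necessary for uniform ergodicity.*
2. *If $d=2$, it is also sufficient.*
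3. *For any $d$, condition (H) is sufficient in each of two cases: (a) the interaction graph has no directed cycle; (b) there are $\omega_i>0$ with $\omega_ik_{ij}=-\omega_jk_{ji}$ for all $i,j$.*

In cases (a) and (b), condition (D) just says that all $\alpha_i>1$. An example of (b) is a food chain, where $k_{ij}=0$ for $|i-j|>1$ and $k_{i,i+1}k_{i+1,i}<0$. If species 1 is noisy, then (H) holds: take $j=\min I^c$ and $i=j-1$. By symmetry the same is true if species $d$ is noisy.

Our rates are not explicit, and we do not classify all systems with $d\ge3$ that have noiseless species.

### 1.3 Method

Smoothing by varying jump times needs no regularity of the Lévy measure. Kulik [11] used it for equations with smooth coefficients, and it is central for piecewise deterministic processes [1, 2]. It does not apply directly to (1), because the jump coefficient $z1_{\{v\le x_i\}}$ is discontinuous in $x$.

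We use the multiparameter time change $X_t=D_t+L(\xi_t)$; see [5, Chapter 6] and [3]. Here $L$ consists of independent Lévy processes, $\xi^i_t=\int_0^tX^i_s\,ds$, and $D$ is the drift part. Although $X_T$ depends roughly on the time of an inserted jump, the pair $(\xi_T,D_T)$ satisfies derivative bounds that are uniform over compound Poisson approximations of $L$. The map $(\xi,D)\mapsto(\xi,D+L(\xi))$ preserves Lebesgue measure, however rough $L$ is.

This reduces the problem to a deterministic control problem (Section 3), which we solve in Sections 4 and 5. Section 4 adapts Krener's maximal-rank argument [10]. Bracket conditions for food chains with degenerate environmental Brownian noise appear in [16].

Throughout, $|\cdot|$ is the maximum norm, $e_i$ are the coordinate vectors, and $c,C$ are positive constants that may change from line to line.

## 2. Preliminaries

Put $\ell_i=\int z\,n_i(dz)$ if $\sigma_i=0$ and $n_i$ is finite. Otherwise put $\ell_i=0$. Define

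$$\bar F_i(x)=F_i(x)-\ell_ix_i,\qquad 
\mathcal A_if=\ell_i\partial_if+\sigma_i\partial_i^2f+\int\big(f(\cdot+ze_i)-f-z\partial_if\big)\,n_i(dz).$$

The generator of (1) is $\mathcal L=\bar F\cdot\nabla+\sum_ix_i\mathcal A_i$. Let $L^1,\dots,L^d$ be independent real Lévy processes started at 0, with generators $\mathcal A_i$.

We also use the equation

$$
Y^i_t=y_i+h_i(t)+\int_0^tf_i(Y_s)\,ds+\int_0^t\sqrt{2\sigma_i\rho(Y^i_s)}\,dB^i_s+\int_0^t\!\int_0^\infty\!\int_0^{\rho(Y^i_{s-})}z\,\tilde N_i(ds,dz,dv).\tag{3}
$$

Here $f$ and $\rho\ge 0$ are bounded and Lipschitz, $\rho$ is nondecreasing, and $h$ is a deterministic càdlàg function with $h(0)=0$.

**Lemma 1.** *Equation (3) has a pathwise unique strong solution. Solutions started from $y$ and $y'$ satisfy $\mathbb E|Y_{t\wedge\tau}-Y'_{t\wedge\tau}|\le Ce^{Ct}|y-y'|$ for every stopping time $\tau$.*

*Proof.* This is the standard Yamada–Watanabe argument, as in [7]. Take even convex $C^2$ functions $\phi_p\uparrow|\cdot|$ with $|\phi_p'|\le1$ and $\phi_p''(s)\le2/(p|s|)$. Let $\Delta=Y^i-Y'^i$.

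The squared diffusion coefficient of $\Delta$ is at most $C|\Delta|$. As $\rho$ is nondecreasing, the jumps of $\Delta$ point away from 0, and their intensity is at most $C|\Delta|\,n_i(dz)$. The second-order terms in Itô's formula for $\phi_p(\Delta)$ are therefore at most
$$C/p+C\int\min(z^2/p,|\Delta|z)\,n_i(dz).$$
Let $p\to\infty$, sum over $i$ and apply Gronwall's lemma. This gives the estimate and pathwise uniqueness. A weak solution exists because the characteristics are bounded and continuous in space. The Yamada–Watanabe theorem completes the proof. ∎

Take $h=0$, $\rho(s)=s^+\wedge R$ and $f(y)=F(\rho(y_1),\dots,\rho(y_d))$. A solution started in $E$ stays there: its jumps are positive, and on $\{y_i\le0\}$ the $i$th coordinate has drift $\gamma_i$ and no noise. So when all $\alpha_i>1$, equation (1) is well posed up to explosion. For the model of Theorem A with arbitrary $\alpha_i>0$, global well-posedness is [4, Proposition 1.1].

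**Lemma 2.** *Under (D) there are $\beta>0$ and a positive function $V\in C^2(E)$, tending to infinity at infinity, such that $\mathcal LV\le C-cV^{1+\beta}$.*

*Proof.* Under (D2), take $V=1+\sum\omega_ix_i$ and $\beta=\min\alpha_i-1$.

Assume (D1). Replacing $r$ by a power, we may suppose that all $w_i\ge1$. Fix $\theta\in(0,1)$. For $r\in\mathbb R^d$ with $\max r_i>0$, define a smoothed maximum $\mathcal N(r)>0$ by
$$\sum_i\big(r_i/\mathcal N(r)-\theta\big)_+^3=(1-\theta)^3 .$$
The function $\mathcal N$ is homogeneous of degree one, and it is $C^2$ by the implicit function theorem. It satisfies $\max r_i\le\mathcal N\le\theta^{-1}\max r_i$ and $\partial_i\mathcal N\ge0$. Moreover $\partial_i\mathcal N=0$ unless $r_i>\theta\mathcal N$. Set
$$r_i(x)=\big((1+x_i)/v_i\big)^{1/w_i},\qquad V(x)=\mathcal N(r(x)).$$

If $r_i>\theta V$, then $1+x_i\ge v_i(\theta V)^{w_i}$, while $x_j\le v_jV^{w_j}$ for all $j$. For $\theta$ close to 1 and $V$ large, (D1) then gives $F_i/(1+x_i)\le-cV^{\beta}$, where $\beta=\min_i w_i(\alpha_i-1)$. By Euler's identity, for large $V$,
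$$F\cdot\nabla V=\sum_ir_i\,\partial_i\mathcal N\,\frac{F_i}{w_i(1+x_i)}\le-cV^{1+\beta}.$$

By homogeneity, $|\partial_i\mathcal N|\le C$ and $|\partial_i^2\mathcal N|\le C/\mathcal N$ on $E^\circ$. Hence $|\partial_iV|+|\partial_i^2V|\le Cr_i/(1+x_i)$. This bound is nonincreasing in $x_i$, so
$$|V(x+ze_i)-V(x)-z\partial_iV(x)|\le C(z\wedge z^2)\,r_i/(1+x_i).$$
The noise therefore contributes at most $CV$ to $\mathcal LV$. ∎

**Lemma 3.** *Under (D) the process does not explode, and:*

1. *there is a compact set $K_1$ with $P_1(x,K_1)\ge1/2$ for all $x\in E$;*
2. *the map $x\mapsto P_t(x,\cdot)$ is weakly continuous;*
3. *for each $x\in E$, $P_t(x,E^\circ)=1$ for almost every $t$.*

*Proof.* Non-explosion follows from $\mathcal LV\le C$.

(1) Let $p=(1+\beta)/\beta$. For $t\le1$,
$$(\partial_t+\mathcal L)(t^pV)\le C+p\,t^{p-1}V-c\,(t^{p-1}V)^{1+\beta}\le C'.$$
Localization and Fatou's lemma give $\mathbb E_xV(X_1)\le C'$ for all $x$. Now use Markov's inequality.

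(2) Stop two solutions when $|X|\ge R$ or $|X-X'|\ge\epsilon$, where $\epsilon<1$. Lemma 1 gives
$$\mathbb P(|X_t-X'_t|\ge\epsilon)\le\mathbb P\Big(\sup_{s\le t}|X_s|\ge R\Big)+C_{R,t}|x-x'|/\epsilon.$$
Let $x'\to x$ and then $R\to\infty$.

(3) For $\lambda\ge1$ let $f_\lambda(x)=e^{-\lambda x_i}/\lambda$. Then $\mathcal Lf_\lambda=e^{-\lambda x_i}\big(-F_i(x)+O(\lambda x_i)\big)$. As $\lambda\to\infty$, this converges to $-\gamma_i1_{\{x_i=0\}}$, boundedly on compact sets, while $f_\lambda\to0$ uniformly. By Dynkin's formula, $X^i$ spends zero time at 0 before $X$ leaves any compact set. Fubini's theorem gives the claim. ∎

**Lemma 4.** *For all $s_0,\epsilon>0$ and all $i$, $\ \mathbb P(\sup_{s\le s_0}|L^i(s)|<\epsilon)>0$.*

*Proof.* If $\sigma_i=0$ and $n_i$ is finite, then $L^i$ is compound Poisson without drift, and the claim is clear.

Suppose $\sigma_i>0$, and take $r$ small. The following three events are independent and have positive probability: there is no jump larger than $r$; the compensated small jumps stay within $\epsilon/3$ of zero; the Brownian part cancels the remaining linear drift to within $\epsilon/3$.

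Finally suppose $\sigma_i=0$ and $n_i$ is infinite. Given $r$, choose $r'>0$ with $n_i((r',r])>0$. Let $\nu$ be the multiple of $n_i|_{(r',r]}$ with $\int z\,d\nu=\int_{(r,\infty)}z\,dn_i$. Replace the jump intensity on $[0,s_0]$ by $n_i|_{(0,r]}+\nu$. The new law is absolutely continuous with respect to the old one. Under it, $L^i$ is a martingale with terminal variance at most $s_0\int z(z\wedge r)\,n_i(dz)$, which tends to 0 as $r\to0$. Doob's inequality gives the claim. ∎

## 3. From a kicked flow to transition probabilities

Assume (D) in Sections 3–5. Let $\psi_t$ be the flow of $\dot x=\bar F(x)$. Lemma 2 applies to this noiseless system. Also, on any bounded set, $\bar F_i\ge\gamma_i/2$ when $x_i$ is small. So the flow is defined for all $t\geq0$ and preserves $E$ and $E^\circ$, and every orbit eventually stays in one fixed compact set $K_0\subset E^\circ$.

For $i\in S$, fix a point $z_i>0$ of the support of $n_i$. If $n_i=0$, put $z_i=1$. A *schedule* of duration $T$ is a finite list of *kicks* $(i_k,t_k)\in S\times[0,T]$, $k\le m$. Its trajectory from $x\in E^\circ$ is

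$$x(t)=x+\int_0^t\bar F(x(s))\,ds+h_*(t),\qquad h_*(t)=\sum_kz_{i_k}e_{i_k}1_{\{t\ge t_k\}}.$$

We say that it *steers* $x$ to $x(T)$. Its *extended endpoint* is

$$\mathcal E=\Big(\big(\textstyle\int_0^Tx_i(t)\,dt\big)_{i\in S},\ x(T)\Big)\in\mathbb R^M,\qquad M=\#S+d.$$

The schedule is *regular from $x$* if all $t_k<T$ and there are $M$ kicks, each at a positive time shared with no other kick, such that the Jacobian of $\mathcal E$ with respect to their times is invertible.

**Proposition 5.** *Suppose a schedule of duration $T$ is regular from $x$ and steers $x$ to $y$. Then there are a neighbourhood $U$ of $x$, a cube $\mathcal B$ centred at $y$, and $c>0$ such that*
$$P_T(x',A)\ge c\,\mathrm{Leb}(A)^8\qquad\text{for all }x'\in U\text{ and all Borel }A\subset\mathcal B .$$

*Proof.* **Step 1: truncation, forcing and approximation.**

Choose a box $K=[\kappa,1/\kappa]^d$ whose interior contains $x$ and the closure of the trajectory. Let $\rho:\mathbb R\to[\kappa/2,2/\kappa]$ be smooth and nondecreasing, constant outside a compact set, with $\rho(s)=s$ on $[\kappa,1/\kappa]$. Let $\hat F$ be smooth, compactly supported and equal to $\bar F$ on $K$. Put
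$$\hat G(x)=\big((\rho(x_i))_{i\in S},\hat F(x)\big)\in\mathbb R^M.$$

Number the kicks so that the $M$ distinguished ones come first. Let $0<\epsilon\le r$ be small; they are fixed in Step 3. The main parameter is $u=(u_1,\dots,u_M)\in Q=[-r,r]^M$. The auxiliary parameters are:

- a starting point $x'$ with $|x'-x|\le\epsilon$;
- delays $u_k\in(0,\epsilon]$ for $k>M$;
- sizes $\zeta_k$ with $|\zeta_k-z_{i_k}|\le\epsilon$.

Define
$$h(t)=\sum_{k\le m}\zeta_ke_{i_k}H_k(t-t_k-u_k).$$
If $n_{i_k}\ne0$, then $H_k=1_{[0,\infty)}$ (a *step*). Otherwise $H_k$ is a fixed smooth nondecreasing function that rises from 0 to 1 on $[0,\epsilon]$ (a *ramp*). For small $r$, all steps and ramps occur inside $(0,T)$, and each distinguished kick stays apart from all the others. Note that $h(T)$ does not depend on $u$.

Let $Y^h$ solve (3) from $x'$, with $f_i(x)=\hat F_i(x)+\ell_i\rho(x_i)$. On $K$, its coefficients agree with those of (1). Let $\Gamma_A$ be the set of càdlàg paths on $[0,T]$ that stay in $K$ and end in $A$. By pathwise uniqueness, the unforced solution satisfies
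$$\mathbb P(Y^0\in\Gamma_A)\le P_T(x',A).\tag{4}$$

For $q\in\mathbb N$ and $j\in S$, define the finite measure
$$\nu_j^q=n_j|_{(1/q,\infty)}+2\sigma_jq^2\delta_{1/q}.$$
Let $\mathcal A_j^q$ be $\mathcal A_j$ with $(\sigma_j,n_j)$ replaced by $(0,\nu^q_j)$ and $\ell_j$ unchanged. Then
$$\sup_q\int(z\wedge z^2)\,\nu_j^q(dz)<\infty,\qquad\|\mathcal A^q_jf-\mathcal A_jf\|_\infty\to0\quad(f\in C_b^3).\tag{5}$$

Let $L^{q,j}$ be the corresponding independent Lévy processes. Each is compound Poisson plus a linear drift of slope $\lambda_j=\ell_j-\int z\,d\nu_j^q$. For $\xi\in[0,\infty)^S$, let $L^q(\xi)\in\mathbb R^d$ have entries $L^{q,j}(\xi^j)$ for $j\in S$ and 0 otherwise. Define $W=(\xi,D)$, with values in $\mathbb R^S\times\mathbb R^d$, and $Y=Y^{q,h}$ by

$$W_t=(0,x')+\int_0^t\hat G(Y_s)\,ds,\qquad Y_t=D_t+L^q(\xi_t)+h(t).\tag{6}$$

Each clock $\xi^j$ has speed between $\kappa/2$ and $2/\kappa$, so it stays in $[0,s_0]$ with $s_0=2T/\kappa$. Hence (6) is solved uniquely, as an ordinary differential equation between finitely many jumps.

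By lack of memory of the exponential waiting times, the jump measure $\eta_j(dt,dz)$ of $t\mapsto L^{q,j}(\xi^j_t)$ has compensator $\rho(Y^j_t)\,dt\,\nu^q_j(dz)$ in the filtration of $Y$. Almost surely, different $\eta_j$ have no common jump time. See [5, Section 6.4].

All bounds in Steps 2–4 are uniform in the auxiliary parameters.

**Step 2: derivative bound.** We claim that $\Phi(u):=W_T$ is almost surely Lipschitz on $Q$, and that
$$\sup_q\sup_{u\in Q}\mathbb E|\det\nabla\Phi(u)|^2<\infty.\tag{7}$$

Fix the path $L^q$. Let $W,W'$ correspond to $u,u'$, and let $g(t)=|W_t-W'_t|$. Consider a jump point of $L^{q,j}$, and let $\tau$ be the first time at which one of the clocks $\xi^j,\xi'^j$ reaches it. The two clocks are on different sides of this point for a time at most $2g(\tau)/\kappa$. Also $\|h-h'\|_{L^1}\le C|u-u'|$. Therefore
$$g(t)\le C|u-u'|+C\int_0^tg(s)\,ds+C\sum_{\tau<t}g(\tau).$$
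Here $C$ and the number of terms are bounded in terms of the path $L^q|_{[0,s_0]}$. Gronwall's lemma and induction over the ordered times $\tau$ give the Lipschitz property.

Now fix $u$. Almost surely, the jump times of the $\eta_j$ avoid $T$, the step times and one another. The clocks have positive speed, so the implicit function theorem applies. Near $u$, the jump times are $C^1$ functions of the parameter and keep their order.

Fix $k\le M$, and let $J=(J^\xi,J^D)$ be the right-continuous version of $\partial W/\partial u_k$. Between jumps,
$$\dot J=\nabla\hat G(Y)\,\big(J^D+\partial_{u_k}h\big)+\sum_{j\in S}\lambda_jJ^{\xi,j}\,\partial_j\hat G(Y).$$

Let $(\tau,z)$ be an atom of $\eta_j$. The value $\xi^j_\tau$ does not depend on $u$, so $\partial_{u_k}\tau=-J^{\xi,j}_{\tau-}/\rho(Y^j_{\tau-})$. Continuity of $W$ at $\tau$ gives
$$J_\tau+\hat G(Y_\tau)\,\partial_{u_k}\tau=J_{\tau-}+\hat G(Y_{\tau-})\,\partial_{u_k}\tau.$$
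Combine these relations and compensate the jumps. The slopes $\lambda_j$, which may be unbounded in $q$, combine with the compensators to form $\mathcal A_j^q$:

$$
\begin{aligned}
J_t=I_t&+\int_0^t\Big(\nabla\hat G(Y_s)J^D_s+\sum_{j\in S}J_s^{\xi,j}\,\mathcal A^q_j\hat G(Y_s)\Big)ds\\
&+\sum_{j\in S}\int_0^t\!\!\int\frac{J^{\xi,j}_{s-}}{\rho(Y^j_{s-})}\big(\hat G(Y_{s-}+ze_j)-\hat G(Y_{s-})\big)\,\tilde\eta_j(ds,dz).
\end{aligned}
$$

If kick $k$ is a ramp, then $I_t=\int_0^t\nabla\hat G(Y_s)\,\partial_{u_k}h(s)\,ds$. If it is a step at time $s=t_k+u_k$, then $I_t=1_{\{t\ge s\}}(\hat G(Y_{s-})-\hat G(Y_s))$. In both cases $|I_t|\le C$.

This is a linear equation with adapted coefficients, so $J$ is adapted. By (5), its drift is at most $C|J_s|$ and its jump integrand is at most $C|J_{s-}|(z\wedge1)$, with $C$ independent of $q$. For $p\ge2$, the Burkholder–Davis–Gundy inequality in Kunita's form gives, after localization,
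$$\mathbb E\sup_{s\le t}|J_s|^p\le C_p+C_p\int_0^t\mathbb E\sup_{s'\le s}|J_{s'}|^p\,ds .$$
Gronwall's lemma with $p=2M$ proves (7).

**Step 3: covering.** Let
$$\Omega_q=\Big\{\max_{j\in S}\sup_{s\le s_0}|L^{q,j}(s)|<\epsilon\Big\}.$$
Extend the reference trajectory by $x(t)=x$ for $t<0$ and $x(t)=x(T)$ for $t>T$. The function $x(\cdot)-h_*$ is Lipschitz.

Since $\|h-h_*\|_{L^1}\le Cr$, Gronwall's lemma gives $|D_t-(x(t)-h_*(t))|\le Cr$ on $\Omega_q$. Coordinatewise, we also have $h_*(t-2r)-m\epsilon\le h(t)\le h_*(t+r)+m\epsilon$. Thus
$$x_i(t-2r)-Cr\le Y_t^i\le x_i(t+r)+Cr\qquad\text{on }\Omega_q,$$
with $C$ independent of $q$, $r$ and $\epsilon$. Fix $r$ so small that $Y$ stays in $K$ on $\Omega_q$. The same bound keeps in $K$ the deterministic trajectory whose distinguished times are shifted by $u$.

Let $\mathcal E(u)$ be the extended endpoint of that trajectory, and put $\Phi_*(u)=\mathcal E(u)-(0,h_*(T))$. Comparing (6) with this trajectory, Gronwall's lemma gives
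$$\sup_Q|\Phi-\Phi_*|\le C\epsilon\qquad\text{on }\Omega_q.$$

Write $\Phi_*(0)=(\xi_*,y-h_*(T))$, and let $\mathcal C_\delta$ be the closed cube of radius $\delta$ about this point. By regularity, for some $\delta>0$ the map $\Phi_*$ has a continuous local inverse $\Psi:\mathcal C_{2\delta}\to Q$. Fix $\epsilon\le r$ with
$$C\epsilon\le\delta,\qquad (m+1)\epsilon\le\delta/2,\qquad \epsilon<\min_i z_i.$$

On $\Omega_q$, for each $w\in\mathcal C_\delta$, the map $w'\mapsto w+w'-\Phi(\Psi(w'))$ sends $\mathcal C_{2\delta}$ into itself. Brouwer's theorem gives $\Phi(Q)\supset\mathcal C_\delta$.

Let $\mathcal B$ be the cube of radius $\delta/2$ about $y$, and let $A\subset\mathcal B$ be compact. On $\Omega_q$ define
$$A^*=\big\{(\xi,D):\ |\xi-\xi_*|\le\delta,\ \ D+L^q(\xi)+h(T)\in A\big\}.$$
All these $\xi$ lie in $[0,s_0]^S$, because $\mathcal C_\delta\subset\Phi(Q)$. Hence $A^*\subset\mathcal C_\delta$, by the choice of $\epsilon$. Fubini's theorem gives $\mathrm{Leb}(A^*)=(2\delta)^{\#S}\mathrm{Leb}(A)$.

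If $\Phi(u)\in A^*$, then $Y^{q,h}\in\Gamma_A$. So the area formula for Lipschitz maps yields
$$1_{\Omega_q}(2\delta)^{\#S}\,\mathrm{Leb}(A)\le\int_Q1_{\{Y^{q,h}\in\Gamma_A\}}|\det\nabla\Phi(u)|\,du .$$

By (5), $L^{q,j}$ converges in law to $L^j$ in Skorokhod space. Lemma 4 then gives $\liminf_q\mathbb P(\Omega_q)>0$. Take expectations and use Cauchy–Schwarz and (7). For all large $q$,
$$\int_Q\mathbb P(Y^{q,h}\in\Gamma_A)\,du\ge c\,\mathrm{Leb}(A)^2.\tag{8}$$

**Step 4: the limit $q\to\infty$.** Fix $h$. The process $Y^{q,h}-h$ solves the martingale problem for
$$f\longmapsto\hat F(w+h(t))\cdot\nabla f(w)+\sum_{j\in S}\rho(w_j+h_j(t))\,\mathcal A_j^qf(w).$$

By (5), its increments between stopping times at most $s$ apart have $L^1$ norm at most $C(s+\sqrt s)$. The laws are therefore tight, by Aldous's criterion. By (5) again, every limit point solves the martingale problem with $\mathcal A_j$ in place of $\mathcal A_j^q$. That problem has a unique solution, the law of $Y^h-h$. This follows from Lemma 1 and the equivalence between martingale problems and weak solutions [8, Theorem III.2.26].

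The set $\Gamma_A-h$ is closed in $D([0,T],\mathbb R^d)$. Indeed, Skorokhod convergence implies pointwise convergence on a dense set of times containing $T$, and paths are right-continuous. The portmanteau theorem and the reverse Fatou lemma turn (8) into
$$\int_Q\mathbb P(Y^h\in\Gamma_A)\,du\ge c\,\mathrm{Leb}(A)^2.\tag{9}$$

**Step 5: removing the forcing.** Write $h=h^{\rm step}+h^{\rm ramp}$. Ramps occur only in coordinates with $\sigma_i>0$. Adding them amounts to shifting $B^i$ by the bounded drift $\dot h_i^{\rm ramp}/\sqrt{2\sigma_i\rho(Y^i)}$. Girsanov's theorem, uniqueness in law and Cauchy–Schwarz give
$$\mathbb P(Y^h\in\Gamma_A)\le C\,\mathbb P(Y^{h^{\rm step}}\in\Gamma_A)^{1/2}.\tag{10}$$

Now choose the parameters of $h$ at random, independently of each other and of the noise. Take each $u_k$ uniform in its range. For a step, draw $\zeta_k$ from $n_{i_k}$ normalized on $[z_{i_k}-\epsilon,z_{i_k}+\epsilon]$. For a ramp, put $\zeta_k=z_{i_k}$.

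Let $\Pi$ be the finite Poisson process formed by the atoms of the $N_i$, labelled by $i$, in the sets
$$(0,T]\times[z_i-\epsilon,z_i+\epsilon]\times(0,\kappa/2].$$
Since $\rho\ge\kappa/2$, each such atom causes a jump whatever the state. So $\Pi$ enters (3) only as an additive step forcing, independent of the remaining noise. The equation driven by the remaining noise is pathwise unique, by the proof of Lemma 1. Let $g(\varpi)$ be the probability that its solution lies in $\Gamma_A$ when the forcing comes from a finite configuration $\varpi$.

Adding $h^{\rm step}$ means adding to $\Pi$ a set $\Pi'$ of $m'\le m$ independent points; we give them uniform last coordinates in $(0,\kappa/2]$. Thus
$$\mathbb P(Y^0\in\Gamma_A)=\mathbb E\,g(\Pi),\qquad \mathbb P(Y^{h^{\rm step}}\in\Gamma_A)=\mathbb E\,g(\Pi+\Pi'),$$
where the second probability includes the randomization. Each point of $\Pi'$ has a bounded density with respect to the intensity of $\Pi$. The multivariate Mecke formula [12, Theorem 4.4] and Cauchy–Schwarz give
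$$\mathbb E\,g(\Pi+\Pi')\le C\,\mathbb E\big[g(\Pi)(\#\Pi)^{m'}\big]\le C\,\big(\mathbb E\,g(\Pi)\big)^{1/2}.$$

Average (9) and (10) over the random parameters, and use Jensen's inequality and (4). We obtain
$$c\,\mathrm{Leb}(A)^2\le C\,P_T(x',A)^{1/4}.$$
This is the claim for compact $A$. Inner regularity extends it to Borel sets. ∎

## 4. Regular schedules exist

**Proposition 6.** *Assume (H), which is automatic if every species is noisy. Then there is a regular schedule from every $x\in E^\circ$.*

*Proof.* Work on $\hat E=\mathbb R^S\times E^\circ$, with coordinates $(\xi,x)$. Let $\varphi_t$ be the flow of
$$G=\sum_{i\in S}x_i\,\partial_{\xi_i}+\sum_j\bar F_j(x)\,\partial_{x_j},$$
and let $\chi_i(\xi,x)=(\xi,x+z_ie_i)$ for $i\in S$. Let $\Sigma$ be the semigroup generated by the $\varphi_t$, $t\ge0$, and the $\chi_i$. Each element of $\Sigma$ is a diffeomorphism of $\hat E$ onto an open subset.

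For kick times $0<t_1<\dots<t_m<T$, the extended endpoint is the smooth function
$$\mathcal E(\mathbf t)=\varphi_{T-t_m}\chi_{i_m}\cdots\chi_{i_1}\varphi_{t_1}(0,x).$$
Among all such schedules, choose one at which the rank $r$ of $\mathcal E$ is maximal. We must show that $r=M$. By the constant rank theorem, $\mathcal E$ maps a neighbourhood of the chosen times submersively onto an $r$-dimensional submanifold $\mathcal M$.

Let $\mathfrak g$ be the set of smooth vector fields on $\hat E$ that are tangent to $g(\mathcal M)$ for every $g\in\Sigma$. It is a Lie algebra and a module over the smooth functions. Since $\Sigma$ is a semigroup, $\mathfrak g$ is stable under the pull-backs $g^*$, $g\in\Sigma$. Differentiating $\varphi_t^*Z$ at $t=0+$ gives
$$[G,\mathfrak g]\subset\mathfrak g.\tag{11}$$

*First, $G-\chi_i^*G\in\mathfrak g$ for $i\in S$.* Let $g=\varphi_{s_l}\chi_{j_l}\cdots\chi_{j_1}\varphi_{s_0}$ with all $s_k>0$. Let $g_s$ be the same map with $s_l$ replaced by $s_l+s$. For small $|s|$, the map
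$$(\mathbf t,s)\longmapsto\varphi_{1-s}\,\chi_i\,g_s\,\mathcal E(\mathbf t)$$
is the extended endpoint of a longer schedule of fixed duration, as a function of some of its kick times. So it has rank at most $r$.

Put $p=g\,\mathcal E(\mathbf t)$. At $s=0$, the $\mathbf t$-derivatives span the image of the $r$-dimensional space $T_p\,g(\mathcal M)$ under $d(\varphi_1\chi_i)$. The $s$-derivative is the image of $(G-\chi_i^*G)(p)$. Hence this vector is tangent to $g(\mathcal M)$. Letting some of the $s_k$ tend to 0 covers every $g\in\Sigma$.

*Second, $\partial_{x_i}\in\mathfrak g$ for $i\in S$.* Apart from the term $-b_ix_i^{\alpha_i}\partial_{x_i}$, the field $G$ is affine in $x_i$. So $\mathfrak g$ contains
$$(\chi_i^*-1)^2G=-b_i\big((x_i+2z_i)^{\alpha_i}-2(x_i+z_i)^{\alpha_i}+x_i^{\alpha_i}\big)\,\partial_{x_i}.$$
The coefficient never vanishes, by strict convexity.

*Third, $\partial_{x_j}\in\mathfrak g$ for all $j$.* Let $I=\{j:\partial_{x_j}\in\mathfrak g\}\supset S$. For $i\in I$, take $[\partial_{x_i},G]$, which is in $\mathfrak g$ by (11), and subtract its components along $\partial_{x_l}$, $l\in I$. This gives
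$$Z_i=1_{\{i\in S\}}\partial_{\xi_i}+\sum_{l\notin I}k_{li}\,x_l\,\partial_{x_l}\in\mathfrak g.\tag{12}$$

Suppose $I$ is a proper subset, and take $i,j$ from (H). Put $\kappa_l=k_{li}1_{\{l\notin I\}}$. Every monomial of $G$ is an eigenvector of $\mathrm{ad}_{Z_i}=[Z_i,\cdot\,]$:

| Monomial | Eigenvalue |
|---|---|
| $x_l\,\partial_{\xi_l}$ for $l\in S$, and $x_l\,\partial_{x_l}$ | $0$ |
| $\partial_{x_l}$ | $-\kappa_l$ |
| $x_l^{\alpha_l}\,\partial_{x_l}$ | $(\alpha_l-1)\kappa_l$ |
| $x_lx_{l'}\,\partial_{x_{l'}}$ | $\kappa_l$ |

By (H) and $\alpha_j>1$, the nonzero eigenvalue $-\kappa_j$ occurs only for the immigration term $\gamma_j\partial_{x_j}$. Choose a polynomial $P$ that equals 1 at $-\kappa_j$ and vanishes at 0 and at all the other eigenvalues. Then
$$P(\mathrm{ad}_{Z_i})\,G=\gamma_j\,\partial_{x_j}.$$
The left side lies in $\mathfrak g$, by (11) and because $P(0)=0$. Since $\gamma_j>0$, this contradicts $j\notin I$.

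So $I=\{1,\dots,d\}$, and (12) now says that $\partial_{\xi_i}\in\mathfrak g$ for all $i\in S$. Every coordinate field is tangent to $\mathcal M$, so $r=M$. ∎

## 5. Steering two points together

Consider the following property.

**(M)** For all $x,x'\in E^\circ$ there is $p\in E^\circ$ such that, for every neighbourhood of $p$, two schedules of equal duration steer $x$ and $x'$ into that neighbourhood.

The flow $\psi_t$ may have several attractors, and the kicks lie on a lattice, so (M) needs proof.

**Lemma 7.** *If every species is noisy, then (M) holds.*

*Proof.* Fix $i$. For a large integer $m$, put $R=mz_i$ and $\tau=3z_i/(b_iR^{\alpha_i})$. For $s\in[0,1]$, consider the schedule of duration $\tau$ with $m$ simultaneous kicks of type $i$ at time $(1-s)\tau$. It steers a point $p$ to
$$\psi_{s\tau}\big(\psi_{(1-s)\tau}(p)+Re_i\big)=p+Re_i-3sz_ie_i+o(1)\qquad(m\to\infty).\tag{13}$$
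The error is uniform in $s$ and in $p$ in a compact set. Indeed, before the kicks the point moves by $O(\tau)$. Within distance $3z_i+1$ of $p+Re_i$ we have $\bar F=-b_iR^{\alpha_i}e_i+o(R^{\alpha_i})$, because $\alpha_i>1$. For large $m$ the trajectory cannot leave this region in time $\tau$.

Concatenate such schedules for $i=1,\dots,d$, with parameters $s_1,\dots,s_d$. At each stage, the points that the earlier stages can produce from $x$ or $x'$ form a compact set. Choose $m$ so large that the error in (13) is at most $d^{-1}\min_jz_j$ on this set.

The total duration and the total kick vector $\lambda$ do not depend on $s\in[0,1]^d$. The endpoint $\Xi_x(s)$ from $x$ is continuous in $s$ and satisfies
$$|\Xi_x(s)_i-(x_i+\lambda_i-3s_iz_i)|\le z_i\qquad\text{for all }i.$$
By the Poincaré–Miranda theorem, the range of $\Xi_x$ contains the box $x+\lambda-\prod_i[z_i,2z_i]$. This box contains a point of the lattice $\prod_iz_i\mathbb Z$. The same holds for $x'$.

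So both points can be steered to lattice points at the same time. Further kicks at that time take both to the coordinatewise maximum of the two lattice points. ∎

For the next two lemmas, write
$$\bar F_i(x)=x_i\Big(f_i(x_i)+\sum_jk_{ij}x_j\Big),\qquad f_i(s)=\gamma_i/s+a_i-\ell_i-b_is^{\alpha_i-1}.$$
Each $f_i$ decreases strictly from $+\infty$ to $-\infty$.

**Lemma 8.** *In cases (a) and (b) of Theorem C, one equilibrium attracts every orbit of $\psi_t$ in $E^\circ$. Hence (M) holds, with no kicks.*

*Proof.* (a) Order the species so that arrows increase the index. By induction, $\sum_jk_{ij}x_j(t)$ converges to a limit $g_i$ that does not depend on the starting point. Since $\frac d{dt}\log x_i=f_i(x_i)+g_i+o(1)$, the coordinate $x_i(t)$ converges to the unique zero of $f_i+g_i$.

(b) For large $R$, the simplex $\{x\in E:\sum\omega_ix_i\le R\}$ is forward invariant. By Brouwer's theorem it contains an equilibrium $p$, and $p\in E^\circ$ because all $\gamma_i>0$. Volterra's function $\sum_i\omega_i(x_i-p_i\log x_i)$ has compact sublevel sets in $E^\circ$. By antisymmetry, its derivative along the flow is
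$$\sum_i\omega_i(x_i-p_i)\big(f_i(x_i)-f_i(p_i)\big).$$
This is negative for $x\ne p$, so $p$ attracts $E^\circ$. ∎

**Lemma 9.** *If $d=2$, species 1 is noisy and $k_{21}\neq0$, then (M) holds.*

*Proof.* Lemma 8 covers $k_{12}k_{21}\le0$. So let $k_{12}$ and $k_{21}$ have the same sign $\varepsilon\in\{\pm1\}$. Write $x\preceq x'$ if $x_1\le x_1'$ and $\varepsilon x_2\le\varepsilon x_2'$.

In the coordinates $(x_1,\varepsilon x_2)$, the flow is a planar cooperative system on a convex open set. Such a flow preserves order, and each orbit with compact closure converges to an equilibrium [15, Chapter 3]. Here all the limits lie in $K_0$.

Choose $y\in E^\circ$ that dominates every point of $K_0$, and let $p=\lim\psi_t(y)$. Let $y'\succeq y$, with limit $p'$. Then $p'\succeq p$. Also $p'\in K_0$, so $p'=\psi_t(p')\preceq\psi_t(y)\to p$. Hence $p'=p$. It therefore suffices to steer any point into $\{y':y'\succeq y\}$ and then stop kicking.

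Choose $R\ge y_1$ with $\varepsilon f_2(y_2)+|k_{21}|R\ge1$. Kick species 1 at time 0 until $x_1>R$, and kick it again whenever $x_1$ falls to $R$.

These kicks do not accumulate, because $\dot x_1$ is bounded below while $x_1\in[R,R+z_1]$. For $\varepsilon=1$ this holds since the interaction term is positive. For $\varepsilon=-1$ it holds since $\dot x_2\le x_2f_2(x_2)$ keeps $x_2$ bounded.

As long as $\varepsilon x_2\le\varepsilon y_2$, we have $\varepsilon\frac d{dt}\log x_2\ge1$. So $x(t)\succeq y$ at some finite time. ∎

## 6. Proofs of the theorems

**Proposition 10.** *Conditions (D), (H) and (M) imply uniform ergodicity.*

*Proof.* Define the overlap
$$o_t(x,x')=1-\tfrac12\|P_t(x,\cdot)-P_t(x',\cdot)\|_{\rm Var}=\inf_A\big(P_t(x,A)+P_t(x',A^c)\big).$$
It is nondecreasing in $t$. By convexity of the norm,
$$o_{s+t}(x,x')\ge\iint P_s(x,dy)\,P_s(x',dy')\,o_t(y,y').\tag{14}$$
We show that every pair in $E\times E$ has a neighbourhood on which some $o_t$ is bounded away from zero.

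*Interior pairs.* Let $x,x'\in E^\circ$, and take $p$ from (M). By Proposition 6, a regular schedule steers $p$ to some point $y$. By the implicit function theorem, every point near $p$ is steered to the same $y$ by a regular schedule of the same duration. Prefixing another schedule preserves regularity. So, by (M), both $x$ and $x'$ are steered to $y$ by regular schedules of a common duration $T$.

Proposition 5 gives neighbourhoods $U\ni x$ and $U'\ni x'$ and a common cube $\mathcal B$. For any Borel set $A$, one of $A\cap\mathcal B$ and $A^c\cap\mathcal B$ has at least half the measure of $\mathcal B$. Hence
$$o_T\ge c\,\big(\mathrm{Leb}(\mathcal B)/2\big)^8\qquad\text{on }U\times U'.$$

*General pairs.* Let $x,x'\in E$. By Lemma 3(3), there is $s>0$ such that the supports of $P_s(x,\cdot)$ and $P_s(x',\cdot)$ contain interior points. Take open sets $U,U'$ and a time $T$ for this interior pair. By Lemma 3(2), $P_s(\cdot,U)$ and $P_s(\cdot,U')$ are bounded away from zero near $x$ and $x'$ respectively. Now apply (14).

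*Conclusion.* Cover $K_1\times K_1$ by finitely many of these neighbourhoods. By monotonicity there is a single $t$ with $\inf_{K_1\times K_1}o_t>0$. Lemma 3(1) and (14) give $\inf_{E\times E}o_{t+1}>0$.

So $P_{t+1}$ is a strict contraction of the complete space of probability measures under total variation. Its unique fixed point $\pi$ is invariant for every $P_s$, because $\pi P_s$ is also a fixed point. Iterating the contraction gives uniform ergodicity. ∎

**Proof of Theorem B.** Condition (H) is vacuous, and Lemma 7 gives (M). Apply Proposition 10. ∎

**Proof of Theorem C.** (1) Suppose (R) fails for a set $I$. The coordinates outside $I$ then solve an autonomous ordinary differential equation. It is smooth on the open orthant and leaves that orthant invariant, so distinct positive initial values stay distinct. Hence there are $x,x'$ such that $P_t(x,\cdot)$ and $P_t(x',\cdot)$ are mutually singular for all $t$.

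(2) For $d=2$, conditions (R) and (H) coincide. Property (M) follows from Lemma 7 or, after relabelling, from Lemma 9. Apply Proposition 10.

(3) Apply Lemma 8 and Proposition 10. ∎

**Proof of Theorem A.** Since $k_{12}=0$, the interaction graph has no cycle. So condition 1 is equivalent to (D), and conditions 2 and 3 together are equivalent to (R). By Theorem C, it remains to show that condition 1 is necessary.

Suppose $\alpha_i\le1$, and let $f(x)=1/(1+x_i)$. We have $x_i^{\alpha_i}\le1+x_i$ and
$$f(x+ze_i)-f(x)-z\partial_if(x)=\frac{z^2}{(1+x_i)^2(1+x_i+z)}.$$

If $i=1$, these give $\mathcal Lf\le Cf$. Hence $\mathbb E_xf(X_t)\le e^{Ct}/(1+x_1)$, which tends to 0 as $x_1\to\infty$.

If $i=2$, they give $\mathcal Lf\le C_Rf$ on $\{x_1\le R\}$. Hence
$$\mathbb E_xf(X_t)\le\frac{e^{C_Rt}}{1+x_2}+\mathbb P_x\Big(\sup_{s\le t}X^1_s\ge R\Big).$$
The last term does not depend on $x_2$. Fix $x_1$, let $x_2\to\infty$, and then let $R\to\infty$. Again $\mathbb E_xf(X_t)\to0$.

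In both cases, for each fixed $t$, $X_t^i\to\infty$ in probability as $x_i\to\infty$. Therefore $\sup_x\|P_t(x,\cdot)-\pi\|_{\rm Var}=2$ for every $t$ and every probability $\pi$, and the process is not uniformly ergodic. ∎

## References

1. Y. Bakhtin, T. Hurth. Invariant densities for dynamical systems with random switching. *Nonlinearity* 25 (2012).
2. M. Benaïm, S. Le Borgne, F. Malrieu, P.-A. Zitt. Qualitative properties of certain piecewise deterministic Markov processes. *Ann. Inst. H. Poincaré Probab. Statist.* 51 (2015).
3. M. E. Caballero, J. L. Pérez Garmendia, G. Uribe Bravo. Affine processes on $\mathbb R_+^m\times\mathbb R^n$ and multiparameter time changes. arXiv:1501.03122.
4. S. Chen, P.-S. Li, J. Wang. A localized coupling approach to interacting continuous-state branching processes. arXiv:2604.03030.
5. S. N. Ethier, T. G. Kurtz. *Markov Processes: Characterization and Convergence.* Wiley, 1986.
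6. M. Friesen, P. Jin. On the anisotropic stable JCIR process. arXiv:1908.05473.
7. Z. Fu, Z. Li. Stochastic equations of non-negative processes with jumps. *Stochastic Process. Appl.* 120 (2010).
8. J. Jacod, A. N. Shiryaev. *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, 2003.
9. L. Ji, J. Xiong, W. Xu, X. Yang. Invariant measures for interacting continuous-state population models. arXiv:2610.15352.
10. A. J. Krener. A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems. *SIAM J. Control* 12 (1974).
11. A. M. Kulik. Exponential ergodicity of the solutions to SDE's with a jump noise. *Stochastic Process. Appl.* 119 (2009); arXiv:math/0701747.
12. G. Last, M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2017.
13. P.-S. Li, Z. Li, J. Wang, X. Zhou. Exponential ergodicity of branching processes with immigration and competition. *Ann. Inst. H. Poincaré Probab. Statist.* 61 (2025); arXiv:2205.15499.
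14. P.-S. Li, X. Zheng, X. Zhou. A pathwise approach to the strong Feller property and irreducibility of nonlinear branching processes. arXiv:2606.24821.
15. H. L. Smith. *Monotone Dynamical Systems.* American Mathematical Society, 1995.
16. M. Benaïm, A. Bourquin, D. H. Nguyen. Stochastic persistence in degenerate stochastic Lotka–Volterra food chains. arXiv:2012.01215.
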